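\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Tight Bounds for the Voronoi Partition of Pareto Optima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ sites in the plane has $d$ attributes. The candidate diagram subdivides the plane according to which sites are Pareto optimal with respect to distance and attributes together. For fixed sites with independent random attributes, Chang, Har-Peled and Raichel bounded its expected complexity by $O(n\log^{8d+5}n)$ and its expected space complexity by $O(n\log^{9d+5}n)$. We show that, for the worst choice of sites, these quantities are $\Theta(n\log^{d}n)$ and $\Theta(n\log^{2d}n)$.

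This follows from a more general result. For every set of attribute vectors, assigned to the sites in random order, we determine both quantities up to absolute constant factors. We also show that without randomness they are $\Theta(n^3)$ and $\Theta(n^4)$, which answers a question of the same authors, and we find the order of the expected number of vertices for sites in any fixed dimension.
\end{abstract}

\section{Introduction}

\paragraph{Informal description of the problem.}
A driver who needs to recharge a car cares about the distance to each station, and also about its price and its charging speed. The trade-off changes from trip to trip, but a station that another one beats on every count is never the right choice. The remaining stations, the \emph{Pareto optima}, form the driver's \emph{candidate set}. This set changes as the driver moves, and the plane breaks into regions on which it is constant. The resulting subdivision is the \emph{candidate diagram}, introduced by Chang, Har-Peled and Raichel \cite{CHR}. We ask how large it is.

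\paragraph{Pareto optima of random points.}
Among $n$ uniform random points in $[0,1]^d$, the expected number of Pareto optima is $\Theta(\log^{d-1}n)$ \cite{BS,BKST}. Distance acts as one more coordinate, so with $d$ independent random attributes a fixed client expects $\Theta(\log^d n)$ candidates. The difficulty is to understand all client locations at once.

\paragraph{Diagrams with random weights.}
For $d=1$ the candidate diagram is the overlay of the Voronoi diagrams that arise in a randomized incremental construction. Kaplan, Ramos and Sharir \cite{KRS} proved a tight $O(n\log n)$ bound on the expected complexity of such overlays. Har-Peled and Raichel \cite{HR} applied it to multiplicatively weighted Voronoi diagrams, and gave a matching lower bound for point sites.

For general $d$, Chang et al.\ \cite[Theorem~7.1]{CHR} bound the expected complexity by $O(n\log^{8d+5}n)$. They bound the expected \emph{space complexity}, the total size of the candidate sets of all faces, by $O(n\log^{9d+5}n)$. Their proof replaces candidate sets by larger proxy sets, built from Voronoi diagrams of order $\Theta(\log^d n)$. We know of no later improvement for $d\ge2$. For attributes chosen by an adversary, they place the space complexity between $\Omega(n^2)$ and $O(n^5)$ and ask for the gap to be closed.

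\subsection{Our contributions}

\paragraph{Results.}
\begin{enumerate}
\item[(A)] \textbf{Independent attributes.} In the model of \cite{CHR}, for every fixed $d\ge1$, the expected complexity is $O(n\log^d n)$ and the expected space complexity is $O(n\log^{2d}n)$. One set of sites attains both bounds (Theorem~\ref{thm:main}). The upper bounds need no general position assumption.

\item[(B)] \textbf{Arbitrary attributes.} For any $n$ distinct attribute vectors, assigned to the sites at random, we give tight bounds in terms of their dominance order, with constants independent of $d$ (Theorem~\ref{thm:order}). In particular, let the vectors be sampled from any atomless distribution, however correlated its coordinates, and let $\mu_n$ be the expected size of a candidate set. Then the expected complexity is $O(n\mu_n)$ and the expected space complexity is $O(n\mu_n^2)$ (Corollary~\ref{cor:iid}).

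\item[(C)] \textbf{The worst case.} For every $d\ge1$, the worst-case complexity is $\Theta(n^3)$ and the worst-case space complexity is $\Theta(n^4)$ (Theorem~\ref{thm:worst}).

\item[(D)] \textbf{Sites in higher dimensions.} For sites in general position in $\R^q$, the largest expected number of vertices is $\Theta(n^{\ceil{q/2}})$ for odd $q$ and $\Theta(n^{q/2}\log^d n)$ for even $q$ (Theorem~\ref{thm:high}). For $d=1$ the upper bounds are those of \cite{KRS}, where tightness is shown for odd $q$ and for $q=2$. Our construction shows tightness for all even $q$.
\end{enumerate}
The random bounds concern expectations only; we do not prove tail estimates.

\paragraph{Technique.}
The diagram is an overlay of $n$ convex regions, one for each site. If two attribute vectors are dominated by $r$ and $r'$ others, where $r\ge r'\ge1$, we show that the boundaries of their regions meet $O(1/r')$ times in expectation, and that this is tight. To do so we count the potential vertices by depth and weigh each by the probability that it appears. This scheme is standard in randomized geometry \cite{CS,GKS}, and it has been applied to overlays of Voronoi diagrams of randomly colored points \cite{Set,BCDES}. Here a vertex has two depths, possibly of very different magnitudes, and we keep track of both. The lower bound uses two parallel rows of sites, as in \cite{HR}, with a different analysis that covers every dominance order.

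\paragraph{Outline.}
Section~\ref{sec:prelim} gives the definitions and settles the worst case. Section~\ref{sec:nodes} counts potential vertices. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds for a fixed set of attribute vectors. Section~\ref{sec:size} estimates the relevant parameters of random vectors, and Section~\ref{sec:main} combines these results. Higher dimensions are treated in Appendix~\ref{sec:high}.

\section{Problem definition and preliminaries}\label{sec:prelim}

\subsection{The candidate diagram}

Let $S$ be a set of $n\ge2$ distinct \emph{sites} in the plane, and let $\beta_1,\dots,\beta_n\in\R^d$ be distinct \emph{attribute vectors}. We call their indices \emph{labels}. A label $b\ne a$ \emph{dominates} $a$ if $\beta_b\le\beta_a$ in every coordinate. This is a strict partial order. Let $D_a$ be the set of labels that dominate $a$, and put $r_a=|D_a|+1$. The label $a$ is \emph{minimal} if $r_a=1$. An \emph{assignment} is a bijection $a\mapsto s_a$ from the labels to $S$.

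\begin{defn}
The \emph{region} of $a$ is the nonempty open convex set
\[
V_a=\{x : \|x-s_a\|<\|x-s_b\| \text{ for all } b\in D_a\}.
\]
The \emph{candidate set} of $x$ is $C(x)=\{a: x\in V_a\}$. The \emph{candidate diagram} is the planar map formed by $\bigcup_a\partial V_a$; its vertices are the points at which this union is not locally a line. Its \emph{complexity} is its number of vertices, edges and faces. Its \emph{space complexity} is the sum, over its faces, of the size of the candidate set.
\end{defn}

This is the diagram of \cite{CHR}, since $x\in V_a$ says exactly that $(\beta_a,\|x-s_a\|)$ is Pareto optimal. Our theorems are unchanged if the complexity is included in the space complexity.

\subsection{Sampling models}

In the \emph{product model} of \cite{CHR}, all attributes of all sites are independent, and the $j$th attribute has a fixed continuous distribution. Only comparisons matter, so we may take the vectors to be uniform in $[0,1]^d$. In this model $d$ is a constant.

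In the \emph{permutation model}, the vectors are fixed and the assignment is uniformly random. Here $d$ is unrestricted and all implied constants are absolute. Define
\begin{equation}\label{eq:param}
\mu=\sum_a\frac1{r_a},\qquad
\nu=|\{a:r_a\ge2\}|,\qquad
\lambda=\sum_{a:\,r_a\ge2}\frac1{r_a},\qquad
K=1+\nu+\nu\lambda .
\end{equation}
Then $\mu=\lambda+(n-\nu)\ge1$. A point on no bisector lies in $V_a$ with probability $1/r_a$, so $\mu$ is the expected size of its candidate set.

\subsection{Counting faces}

A \emph{side} of $V_a$ is a maximal relatively open segment, ray or line in $\partial V_a$, and its endpoints are \emph{corners}. Sides of different regions are counted separately. A \emph{crossing} is a pair of sides with exactly one common point. For an open set $U$, let $z(U)$ be the number of sides meeting $U$ plus the number of crossings in $U$.

\begin{lemma}\label{lem:euler}
Restrict the diagram to a nonempty open convex set $U$. The restriction has complexity $O(1+z(U))$, and it has more faces than it has vertices of degree at least four.
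\end{lemma}

\begin{proof}
Suppose that $h$ sides end at a vertex in $U$ and that $\chi$ crossings occur there. Then $h+\chi\ge1$, and the sides passing through the vertex lie on at most $\chi+1$ lines. So its degree is at most $h+2(\chi+1)\le4(h+\chi)$, and the degrees sum to at most $8z(U)$. An edge of the restriction with no endpoint in $U$ is the intersection of $U$ with a side. Hence there are $O(z(U))$ vertices and edges, and the number of faces is at most one more than the number of edges.

For the second claim, add a vertex at infinity to make $U$ a sphere. Suppose $U$ contains $v$ vertices, of which $v_4$ have degree at least four. All $v$ have degree at least two, so there are at least $v+v_4$ edges. By Euler's formula there are at least $2+(v+v_4)-(v+1)=v_4+1$ faces.
\end{proof}

We mostly take $U=\R^2$ or $U=V_e$. The space complexity is the sum over $e$ of the number of faces in $V_e$.

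\subsection{The worst case}

\begin{theorem}\label{thm:worst}
For every $d\ge1$, the maximum complexity of a candidate diagram of $n$ sites is $\Theta(n^3)$, and the maximum space complexity is $\Theta(n^4)$.
\end{theorem}

\begin{proof}
There are at most $n^2$ sides, and each crosses the boundary of each region at most twice. So $z(\R^2)=O(n^3)$, and Lemma~\ref{lem:euler} gives the upper bounds.

For the lower bounds let $m=\floor{n/5}$, and let $U$ be the open disk of radius $1/10$ about the origin. For small $\eta>0$ and $1\le t\le 2m$, let $L_t$ be the tangent to the parabola $y=x^2$ at $x=t\eta$. The $2m-1$ points $L_t\cap L_{t+1}$ lie in $U$, each strictly above the other tangents. Let $A$ consist of the reflections of $(0,2)$ in the lines $L_t$ with $t$ odd. Let $A'$ consist of the reflections of $(0,1)$ in those with $t$ even. These sites are near $(0,-2)$ and $(0,-1)$, respectively. For much smaller $\theta>0$ and $1\le k\le m$, put
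\[
o_k=(0,3-k\theta),\qquad p_k=(0,2-k\theta),\qquad p'_k=(0,1-k\theta).
\]
List the sites as $o_1,\dots,o_m$, then $A$, then $p_1,\dots,p_m$, then $A'$, then $p'_1,\dots,p'_m$, and finally $n-5m$ arbitrary sites. Choose attributes so that each site dominates all later ones.

From any point of $U$, the distances to $o_k$, to $p_k$ and to $p'_k$ strictly decrease with $k$. Comparing with the other earlier sites, we see that the region of every $o_k$ contains $U$. Within $U$, the region of $p_k$ consists of the points closer to $p_k$ than to $A$, and that of $p'_l$ consists of the points closer to $p'_l$ than to $A'$. As $\theta\to0$, the lines defining these two regions tend to the odd and the even tangents. So for small $\theta$ their boundaries cross near each point $L_t\cap L_{t+1}$.

By the strict monotonicity, the boundaries for different $p_k$ are disjoint in $U$, and so are those for different $p'_l$. Thus $U$ contains at least $m^2(2m-1)$ vertices of degree at least four. By Lemma~\ref{lem:euler}, the region of each of the $m$ sites $o_k$ contains $\Omega(m^3)$ faces.
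\end{proof}

\section{Bounding the number of shallow nodes}\label{sec:nodes}

This section does not involve attributes. We allow the sites to lie in $\R^q$ for a fixed $q\ge2$.

\subsection{Ties and nodes}

A \emph{tie} at $x$ is a maximal set of two or more sites equidistant from $x$. The sites are in \emph{general position} if the following holds for all disjoint nonempty sets $G_1,\dots,G_\ell\subseteq S$. The points that are equidistant from the members of $G_t$, for each $t$, form a flat of codimension $\sum_t(|G_t|-1)$, which is empty if this sum exceeds $q$. This can be achieved by an arbitrarily small perturbation. In the plane it implies that the bisectors of distinct pairs are not parallel.

For sites in general position, a \emph{node} is a point whose ties $G_1,\dots,G_\ell$ satisfy $\sum_t(|G_t|-1)=q$. We list the ties from the nearest to the farthest. The \emph{$t$th ball} of the node is the closed ball centered at it with $G_t$ on its boundary. A node is determined by its ties, and every vertex of the diagram is a node.

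\subsection{Shallow cuttings}

\begin{theorem}[Matou\v{s}ek \cite{Mat}]\label{thm:cut}
Fix $p\ge1$. Given $m$ hyperplanes in general position in $\R^{p+1}$ and $1\le k\le m$, the points with at most $k$ hyperplanes below them can be covered by $O((m/k)^{\ceil{p/2}})$ possibly unbounded simplices, the interior of each being crossed by at most $k$ hyperplanes.
\end{theorem}

\begin{corollary}\label{cor:container}
Given at most $m$ affine functions on $\R^p$ and $1\le k\le m$, there are $O((m/k)^{\ceil{p/2}})$ sets of at most $2k$ functions each, such that every set $\{f:f(x)\le\rho\}$ of size at most $k$ is contained in one of them.
\end{corollary}

\begin{proof}
We may assume there are more than $k$ functions. Each of the finitely many sets in question is the set of graphs strictly below some point that lies on no graph. It therefore survives a small perturbation of the functions into general position, and the point may be taken in the interior of a simplex of Theorem~\ref{thm:cut}. For each simplex that arises, take the graphs that cross it or pass below it. There are at most $k$ of each kind.
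\end{proof}

\subsection{Counting nodes}

\begin{lemma}\label{lem:nodes}
Let $m_1,\dots,m_\ell\ge2$, put $q_t=\sum_{u\le t}(m_u-1)$ and $q_0=0$, and suppose $q_\ell=q$. Put $\epsilon_t=\ceil{q_t/2}-\ceil{q_{t-1}/2}$. For integers $1\le k_1\le\dots\le k_\ell\le2n$, the number of nodes such that, for every $t$, the $t$th tie has size $m_t$ and the $t$th ball contains at most $k_t$ sites, is
\[
O\Bigl(n^{\ceil{q/2}}\prod_{t=1}^{\ell}k_t^{\,m_t-\epsilon_t}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $k_{\ell+1}=2n$ and $S_{\ell+1}=S$. We specify a node by making choices for $t=\ell,\dots,1$. Before step $t$ we know $G_{t+1},\dots,G_\ell$, which confine the node to a flat of dimension $q_t$. We also know a set $S_{t+1}$ of at most $2k_{t+1}$ sites that includes all sites in the $t$th ball.

The functions $\|x-s\|^2-\|x\|^2$, for $s\in S_{t+1}$, are affine on this flat. By Corollary~\ref{cor:container}, the sites in the $t$th ball lie in one of $O((k_{t+1}/k_t)^{\ceil{q_t/2}})$ sets of size at most $2k_t$. Choose such a set $S_t$, and then choose $G_t\subseteq S_t$ in $O(k_t^{m_t})$ ways. The product of these numbers over all $t$ is the stated bound.
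\end{proof}

In the plane, let $\delta_1\le\dots\le\delta_n$ be the distances from a point to the sites. A node has \emph{type} $(i,j)$, where $i\le j$, if $\delta_i=\delta_{i+1}$ and $\delta_{j+1}=\delta_{j+2}$. For $i<j$ it has two ties of size two, and for $i=j$ it has one tie of size three. In both cases there are $n-2$ distinct distances, and the ties occur at the $i$th and $j$th of them. Let $N(i,j)$ be the number of nodes of type $(i,j)$.

\begin{corollary}\label{cor:sums}
For all $\alpha,\gamma>0$,
\[
\sum_{i<j}N(i,j)\exp(-\alpha i-\gamma j)=O\Bigl(\frac n{\alpha\gamma^2}\Bigr),
\qquad
\sum_iN(i,i)\exp(-\alpha i)=O\Bigl(\frac n{\alpha^2}\Bigr).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:nodes}, for all real $I,J>0$ there are $O(nIJ^2)$ nodes with $i<j$, $i\le I$ and $j\le J$, and $O(nI^2)$ nodes with $i=j\le I$. Take $I$ and $J$ to be independent exponential random variables with rates $\alpha$ and $\gamma$, and take expectations.
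\end{proof}

For $I=J$, the count in this proof corresponds to the known $O(nk^3)$ bound for the order-$k$ sequence Voronoi diagram; see \cite{FR}.

\section{Bounding the complexity in the permutation model}\label{sec:upper}

Let $X$ be the number of vertices of the diagram, and let $Y$ be the sum of $|C(x)|$ over the vertices $x$.

\subsection{Reduction to general position}

\begin{lemma}\label{lem:perturb}
Every planar set $S$ has a perturbation $S'$ in general position such that, for every assignment, the diagram of $S$ has complexity $O(1+\nu+X)$ and space complexity $O(Y+\mu(1+\nu+X))$, where $X$ and $Y$ refer to $S'$.
\end{lemma}

\begin{proof}
A side of $V_a$ is determined by one $b\in D_a$. It consists of the points on the bisector of $s_a$ and $s_b$ that are strictly closer to $s_a$ than to the sites of $D_a\setminus\{b\}$. So each object counted by $z(\R^2)$ or $z(V_e)$ is certified by a point satisfying one or two independent linear equations and some strict inequalities. Such certificates survive small perturbations. As there are finitely many assignments, we can choose $S'$ so that none of these numbers decreases. By Lemma~\ref{lem:euler}, it suffices to bound them for $S'$.

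At most four sites are tied at a vertex. So each vertex lies on at most four region boundaries, and is incident to $O(1)$ sides and crossings. Each region has at most one more side than it has corners. Hence $z(\R^2)=O(\nu+X)$. This also bounds $z(V_e)$ for the $n-\nu\le\mu$ minimal labels $e$.

Now let $e$ be non-minimal, and let $\sigma$ be a side meeting $V_e$. It is not parallel to a side of $V_e$, so $\sigma\cap V_e$ has an endpoint. This endpoint is a vertex in the closure of $V_e$. A vertex $x$ lies in the closures of at most $|C(x)|+4$ regions, so the sum of $z(V_e)$ over non-minimal $e$ is $O(X+Y)$. Finally, the terms $1$ in Lemma~\ref{lem:euler} contribute $n\le\nu+\mu$ in total.
\end{proof}

\subsection{The probability that a node is a vertex}

Fix a point $x$ and sort the sites by distance from it, breaking ties arbitrarily. A random assignment then places the labels in positions $1,\dots,n$ uniformly at random.

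\begin{lemma}\label{lem:avoid}
Condition on the positions of $h\le5$ labels. Given a set of $r$ labels and $k\le n$, the probability that none of its unprescribed members is in the first $k$ positions is $O(\exp(-rk/n))$.
\end{lemma}

\begin{proof}
Write $u_+=\max(u,0)$. Fill the free positions one at a time. The probability is at most $(1-(r-h)_+/n)^{(k-h)_+}$, and $(r-h)_+(k-h)_+\ge rk-2hn$.
\end{proof}

\begin{lemma}\label{lem:upper}
For planar sites in general position, $\E[X]=O(K)$ and $\E[Y]=O(\mu K)$.
\end{lemma}

\begin{proof}
Let $x$ be a node of type $(i,j)$. If $x$ is a vertex, then it is a corner or it lies on sides of two regions. So one of the following holds, with $a$ and $c$ non-minimal.
\begin{enumerate}
\item[(i)] We have $i<j$ and $x\in\partial V_a\cap\partial V_c$. The first tie carries $a$ and a label of $D_a$, and the second carries $c$ and a label of $D_c$.
\item[(ii)] We have $i=j$ and $x$ is a corner of $V_a$. The tie carries $a$ and two labels of $D_a$.
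\item[(iii)] We have $i=j$ and $x\in\partial V_a\cap\partial V_c$, where $a\ne c$ and $r_a\ge r_c$. The tie carries $a$, $c$ and a label of $D_a\cup D_c$.
\end{enumerate}
Given $a$ (and $c$), the tied sites can be labeled in $O(r_ar_c)$, $O(r_a^2)$ and $O(r_a)$ ways, respectively. Fix one such labeling of the $h\in\{3,4\}$ tied sites. Let $\mathcal E$ be the event that it occurs and that $x$ lies on the indicated boundaries. Put
\[
\omega=\exp\Bigl(-\frac{ir_a+jr_c}{3n}\Bigr)\ \text{ in case (i)},\qquad
\omega=\exp\Bigl(-\frac{ir_a}{3n}\Bigr)\ \text{ in cases (ii) and (iii)}.
\]

On $\mathcal E$, no unprescribed label of $D_a\cup\{a\}$ is in the first $i$ positions. In case (i), also no unprescribed label of $D_c\cup\{c\}$ is in the first $j$ positions. The probability of an intersection of events is at most the geometric mean of their probabilities. Thus Lemma~\ref{lem:avoid} gives
\begin{equation}\label{eq:prob}
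\Prb[\mathcal E]=O(n^{-h}\omega).
\end{equation}

Next prescribe one more label $e$, at an untied position $k$. If $x\in V_e$, then no unprescribed label of $D_e\cup\{e\}$ is in the first $k$ positions. The same argument, now with at most three events, gives
\[
\Prb[\mathcal E,\ e\text{ is at position }k,\ x\in V_e]
=O\bigl(n^{-h-1}\omega\exp(-kr_e/(3n))\bigr).
\]
Summing over $k$ gives $O(n^{-h}\omega/r_e)$. Sum over $e$, and note that the tied labels add at most $4\le4\mu$ to $|C(x)|$. We obtain
\begin{equation}\label{eq:weight}
\E\bigl[|C(x)|\,\mathbf 1_{\mathcal E}\bigr]=O(\mu\,n^{-h}\omega).
\end{equation}

It remains to sum $n^{-h}\omega$ over all nodes and labelings. By Corollary~\ref{cor:sums}, for given $a$ (and $c$) the three cases contribute at most a constant times
\[
\frac{r_ar_c}{n^4}\cdot\frac{n^4}{r_ar_c^2}=\frac1{r_c},\qquad
\frac{r_a^2}{n^3}\cdot\frac{n^3}{r_a^2}=1,\qquad
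\frac{r_a}{n^3}\cdot\frac{n^3}{r_a^2}=\frac1{r_a},
\]
respectively. The total over non-minimal $a$ and $c$ is $O(\nu+\nu\lambda)$. Now apply \eqref{eq:prob} and \eqref{eq:weight}.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

In this section $n$ exceeds a suitable absolute constant. Put $m=\floor{n/2}$. The \emph{ladder} consists of the \emph{left} sites $(0,t)$, for $1\le t\le m$, and the \emph{right} sites $(1,t)$, for $1\le t\le n-m$, after a sufficiently small perturbation into general position. The integer $t$ is the \emph{height} of the site.

\subsection{The ladder has many nodes of each type}

\begin{lemma}\label{lem:ladder}
For the ladder, $N(i,j)\ge nj/16$ whenever $1\le i\le j\le n/4$.
\end{lemma}

\begin{proof}
Fix positive integers $k,k'$ with $k+k'=j+2$. Let $F(u,y)$ be the squared distance from $(u,y)$ to its $k$th nearest left site, minus the squared distance to its $k'$th nearest right site. This function is continuous and piecewise linear, and on each piece its slope in $u$ is at least $1$. So its zero set $\Gamma_k$ is the graph of a continuous function $u=u(y)$. Moreover, $|u(y)|\le|F(0,y)|=O(n^2)$ for $0\le y\le n$.

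At a point of $\Gamma_k$, at most $j$ sites are strictly closer than the common distance, and at least $j+2$ are at most that far. Hence $\delta_{j+1}=\delta_{j+2}$ on all of $\Gamma_k$.

For each $t=1,\dots,m$, pick a point of $\Gamma_k$ that is not a node and has $|y-t|\le1/4$. Its nearest site has height $t$. Indeed, before the perturbation, a site at any other height is farther than the site at height $t$ in the same column by at least $1/2$ in squared distance. Since $u(y)$ is bounded, a small perturbation keeps this difference positive. So as we traverse $\Gamma_k$, at least $m$ different sites belong at some time to the set of $i$ nearest sites.

This set changes only where $\delta_i=\delta_{i+1}$, that is, at nodes of type $(i,j)$. It gains at most one site there, because just before and just after the node it contains exactly one member of the tie at distance $\delta_i$. Thus $\Gamma_k$ contains at least $m-i\ge n/8$ nodes of type $(i,j)$.

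There are $j+1$ choices of $k$. If a node lies on $\Gamma_k$, then its $k$th nearest left site belongs to its farthest tie, which has at most three members and includes a right site. So each node is counted at most twice.
\end{proof}

\subsection{The boundaries of two regions}

Let $a\ne c$ be non-minimal labels. The sides of $V_a$ and of $V_c$ lie on bisectors of different pairs, since domination is antisymmetric. In general position, $\partial V_a\cap\partial V_c$ is therefore a finite set of vertices of degree at least four.

\begin{lemma}\label{lem:pair}
For the ladder and any two distinct non-minimal labels $a,c$,
\[
\E\bigl[|\partial V_a\cap\partial V_c|\bigr]=\Omega\Bigl(\frac1{r_c}\Bigr),\qquad
\E\Bigl[\sum_{x\in\partial V_a\cap\partial V_c}|C(x)|\Bigr]=\Omega\Bigl(\frac\mu{r_c}\Bigr).
\]
\end{lemma}

\begin{proof}
For each label $e$ put $D'_e=D_e\setminus\{a,c\}$. The sets $D'_a$ and $D'_c$ are nonempty: if, say, $c\in D_a$, then $\emptyset\ne D_c\subseteq D'_a$. Let $\tau$ be a uniformly random ordering of the $n-2$ labels other than $a$ and $c$. Let $T_a$ and $T_c$ be the first positions in $\tau$ that hold a label of $D'_a$ and of $D'_c$, and let $i\le j$ be these two numbers in sorted order. Call $e\notin\{a,c\}$ a \emph{record} if it precedes all of $D'_e$ in $\tau$. Let $Z\ge1$ be the number of records.

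\medskip\noindent\textbf{From orderings to assignments.}
Let $x$ be any node of type $(i,j)$. For each $k$, give the $k$th label of $\tau$ to a site at the $k$th distinct distance from $x$. Give $a$ and $c$ to the two remaining sites, at the $T_a$th and $T_c$th distinct distances respectively.

Now $a$ is tied with the nearest label of $D'_a$. If $c\in D_a$, then $D'_c\subseteq D'_a$, so $T_a\le T_c$ and $c$ is no closer than $a$. Hence $x\in\partial V_a$, and symmetrically $x\in\partial V_c$. Also, every record $e$ belongs to $C(x)$. Indeed, $e$ is strictly closer than all of $D'_e$; if $a\in D_e$, then $a$ is tied with a label of $D'_a\subseteq D'_e$, and likewise for $c$.

For a fixed node, different orderings give different assignments. So the two expectations in the lemma are at least
\begin{equation}\label{eq:transfer}
\frac{\E[N(i,j)]}{n(n-1)}\qquad\text{and}\qquad\frac{\E[N(i,j)\,Z]}{n(n-1)} .
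\end{equation}

\noindent\textbf{The first moment of $Z$.}
Fix $b\in D'_a$ and $b'\in D'_c$, possibly equal. Let $B$ be the event that both have positions in $(n/8,n/4]$. Then $\Prb[B]\ge c_0$ for an absolute constant $c_0>0$, and $B$ implies $j\le n/4$.

Condition on such positions of $b$ and $b'$, and let $e\notin\{a,c,b,b'\}$. With probability at least $1/10$, some member of $(D'_e\cup\{e\})\setminus\{b,b'\}$ is in the first $n/8$ positions. Given this, each member is equally likely to be the earliest. So $e$ is a record with probability at least $1/(10r_e)$, and
\[
\E[Z\mid B]\ge\max\{1,(\mu-4)/10\}\ge\mu/14 .
\]

\noindent\textbf{The second moment of $Z$.}
Put $R_e=D'_e\cup\{e\}$, so that $|R_e|\ge r_e/3$. Suppose that $e$ and $e'$ are both records and $e$ precedes $e'$. Then $e\notin R_{e'}$, the label $e$ is first in $R_e\cup R_{e'}$, and $e'$ is first in $R_{e'}$. For $e\notin R_{e'}$ the last two events are independent, so together they have probability at most $1/(|R_e||R_{e'}|)$. Therefore $\E[Z^2]\le3\mu+2(3\mu)^2\le21\mu^2$.

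\medskip\noindent\textbf{Conclusion.}
For $\theta>0$, the union bound gives $\Prb[T_c<\theta n/r_c]\le2\theta$. Let $B'$ be the event that $B$ holds and $T_c\ge\theta n/r_c$. Then $\Prb[B']\ge c_0-2\theta$, and by Cauchy--Schwarz,
\[
\E[Z\,\mathbf 1_{B'}]\ge c_0\mu/14-\sqrt{42\theta}\,\mu .
\]
For a small absolute constant $\theta$, these are $\Omega(1)$ and $\Omega(\mu)$. On $B'$, Lemma~\ref{lem:ladder} gives $N(i,j)\ge\theta n^2/(16r_c)$. Substitute this in \eqref{eq:transfer}.
\end{proof}

\begin{lemma}\label{lem:lower}
For the ladder, in the permutation model, the expected complexity is $\Omega(K)$ and the expected space complexity is $\Omega(\mu K)$.
\end{lemma}

\begin{proof}
Suppose first that $\lambda\le1$, so that $K\le2(\nu+1)$ and $\mu\le2(n-\nu)$. Insert the $\nu$ nonempty boundaries one at a time. Each has a point on no earlier boundary, so it splits a face. Hence there are at least $\nu+1$ faces, and each has all $n-\nu$ minimal labels as candidates.

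Now suppose that $\lambda>1$. Then $\nu\ge3$ and $K=O((\nu-1)\lambda)$. Sum Lemma~\ref{lem:pair} over all ordered pairs $(a,c)$. A vertex lies on at most four boundaries, so it is counted at most twelve times. Thus the expected number of vertices of degree at least four is $\Omega(K)$, and the expected sum of $|C(x)|$ over them is $\Omega(\mu K)$. By Lemma~\ref{lem:euler}, applied to every $V_e$, this sum is a lower bound on the space complexity.
\end{proof}

\section{On the expected size of the candidate set}\label{sec:size}

Suppose that the $n$ vectors are drawn independently from one atomless distribution on $\R^d$. They are almost surely distinct, and the parameters \eqref{eq:param} are now random. Write $\mu_n=\E[\mu]$. Let $v$ be the conditional probability, given $\beta_1$, that a further sample dominates it. The estimates in the next lemma are classical in substance \cite{BS,BKST,Dev}; we prove them in the form we need.

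\begin{lemma}\label{lem:moments}
We have $\E[\mu^2]\le5\mu_n^2$. In the product model, $\mu_n=\Theta(\log^d n)$, $\E[n-\nu]=\Theta(\log^{d-1}n)$, and
\begin{equation}\label{eq:minima}
\E[(1-v)^{j-1}]=\Theta\bigl(j^{-1}\log^{d-1}(2j)\bigr)\qquad(j\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Given $v$, the variable $r_1-1$ is binomial with parameters $n-1$ and $v$. Hence
\[
\mu_n=n\,\E[1/r_1]=\sum_{j=1}^n\E[(1-v)^{j-1}],
\]
which is nondecreasing in $n$. Split the samples into groups of sizes $n_1=\floor{n/2}$ and $n_2=\ceil{n/2}$, containing $\beta_1$ and $\beta_2$ respectively. Counting only dominators within the same group bounds $r_1$ and $r_2$ from below by independent variables. So
\[
\E[\mu^2]\le\mu_n+n(n-1)\,\E\Bigl[\frac1{r_1r_2}\Bigr]
\le\mu_n+n(n-1)\frac{\mu_{n_1}\mu_{n_2}}{n_1n_2}\le5\mu_n^2 .
\]

In the product model, let $A_d(j)$ be the expected number of minimal vectors among $j$ samples. Then $\E[(1-v)^{j-1}]=A_d(j)/j$ and $A_1(j)=1$. Sorting by the last coordinate gives $A_{d+1}(n)=\sum_{j\le n}A_d(j)/j$, so $A_d(j)=\Theta(\log^{d-1}(2j))$ by induction. Finally, $\mu_n=A_{d+1}(n)$ and $\E[n-\nu]=A_d(n)$.
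\end{proof}

\section{The main result}\label{sec:main}

\begin{theorem}\label{thm:order}
Let $n$ distinct attribute vectors be assigned uniformly at random to $n$ distinct sites in the plane, and define $\mu$ and $K$ by \eqref{eq:param}. The candidate diagram has expected complexity $O(K)$ and expected space complexity $O(\mu K)$. For every $n$ there is one set of sites for which these quantities are $\Theta(K)$ and $\Theta(\mu K)$ for every set of vectors. All implied constants are absolute.
\end{theorem}

\begin{proof}
The upper bounds follow from Lemmas~\ref{lem:perturb} and~\ref{lem:upper}. The lower bounds are Lemma~\ref{lem:lower}, and they are trivial for bounded $n$.
\end{proof}

\begin{corollary}\label{cor:iid}
If the vectors are drawn independently from any one atomless distribution, then the expected complexity is $O(n\mu_n)$ and the expected space complexity is $O(n\mu_n^2)$, with absolute constants.
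\end{corollary}

\begin{proof}
Given the set of sampled vectors, their assignment to the sites is uniform. Apply Theorem~\ref{thm:order}, the bound $K=O(n\mu)$, and Lemma~\ref{lem:moments}.
\end{proof}

\begin{theorem}\label{thm:main}
Fix $d\ge1$. For any $n$ distinct sites in the plane, with attributes drawn from the product model, the candidate diagram has expected complexity $O(n\log^d n)$ and expected space complexity $O(n\log^{2d}n)$. For every $n$ there is a set of sites for which these quantities are $\Omega(n\log^d n)$ and $\Omega(n\log^{2d}n)$.
\end{theorem}

\begin{proof}
The upper bounds follow from Corollary~\ref{cor:iid} and Lemma~\ref{lem:moments}.

For the lower bounds take the ladder, with $n$ large. Let $\lambda'=\lambda$ if $\nu\ge n/2$, and $\lambda'=0$ otherwise. Since $\lambda=\mu-(n-\nu)$ and $\mu\le n$, in both cases $\lambda'\ge\mu-2(n-\nu)$. So $\E[\lambda']=\Omega(\log^d n)$ by Lemma~\ref{lem:moments}. Also $K\ge n\lambda'/2$ and $\mu K\ge n(\lambda')^2/2$. Apply Theorem~\ref{thm:order} conditionally on the set of vectors, and use $\E[(\lambda')^2]\ge\E[\lambda']^2$.
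\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} O.~Barndorff-Nielsen and M.~Sobel. On the distribution of the number of admissible points in a vector random sample. \emph{Theory Probab. Appl.} 11:249--269, 1966.

\bibitem{BKST} J.~L. Bentley, H.~T. Kung, M.~Schkolnick, and C.~D. Thompson. On the average number of maxima in a set of vectors and applications. \emph{J. ACM} 25:536--543, 1978.

\bibitem{BCDES} R.~Biswas, S.~Cultrera di Montesano, O.~Draganov, H.~Edelsbrunner, and M.~Saghafian. On the size of chromatic Delaunay mosaics. \emph{Discrete Comput. Geom.}, 2025. arXiv:2212.03121.

\bibitem{CHR} H.-C. Chang, S.~Har-Peled, and B.~Raichel. From proximity to utility: A Voronoi partition of Pareto optima. \emph{Discrete Comput. Geom.} 56:631--656, 2016. arXiv:1404.3403.

\bibitem{CS} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4:387--421, 1989.

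\bibitem{Dev} L.~Devroye. Moment inequalities for random variables in computational geometry. \emph{Computing} 30:111--119, 1983.

\bibitem{FR} C.~Fan and B.~Raichel. Linear expected complexity for directional and multiplicative Voronoi diagrams. arXiv:2004.09385, 2020.

\bibitem{GKS} L.~J. Guibas, D.~E. Knuth, and M.~Sharir. Randomized incremental construction of Delaunay and Voronoi diagrams. \emph{Algorithmica} 7:381--413, 1992.

\bibitem{HR} S.~Har-Peled and B.~Raichel. On the complexity of randomly weighted multiplicative Voronoi diagrams. \emph{Discrete Comput. Geom.} 53:547--568, 2015. arXiv:1401.1477.

\bibitem{KRS} H.~Kaplan, E.~Ramos, and M.~Sharir. The overlay of minimization diagrams in a randomized incremental construction. \emph{Discrete Comput. Geom.} 45:371--382, 2011.

\bibitem{Klee} V.~Klee. On the complexity of $d$-dimensional Voronoi diagrams. \emph{Arch. Math.} 34:75--80, 1980.

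\bibitem{Mat} J.~Matou\v{s}ek. Reporting points in halfspaces. \emph{Comput. Geom.} 2:169--186, 1992.

\bibitem{Set} O.~Setter. Constructing two-dimensional Voronoi diagrams via divide-and-conquer of envelopes in space. arXiv:0906.2760, 2009.

\end{thebibliography}

\appendix

\section{Sites in higher dimensions}\label{sec:high}

For sites in $\R^q$, the regions $V_a$ are defined as before. A point $x$ is a \emph{vertex} if the hyperplanes spanned by the closed facets that contain $x$, over all regions, have only $x$ in common.

\begin{theorem}\label{thm:high}
Fix $q\ge2$ and $d\ge1$. In the product model, the maximum expected number of vertices, over sets of $n$ sites in general position in $\R^q$, is $\Theta(n^{\ceil{q/2}})$ for odd $q$ and $\Theta(n^{q/2}\log^d n)$ for even $q$.
\end{theorem}

\begin{proof}
We identify each site with its label.

\medskip\noindent\textbf{Upper bound.}
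Consider a node $x$ with ties $G_1,\dots,G_\ell$ of sizes $m_1,\dots,m_\ell$. Let $k_t$ be the number of sites in its $t$th ball, rounded up to a power of two. A facet of $V_a$ through $x$ comes from a tied pair $a,b$ with $b\in D_a$, where no strictly closer site dominates $a$. By transitivity, no strictly closer site dominates $b$ either. If $x$ is a vertex, these pairs connect each tie. So no tied site is dominated by a strictly closer site, and in a tie of size two one member dominates the other.

At most $2q$ sites are tied. Deal the untied sites cyclically, in order of distance, into $2q$ classes, and give each tied site its own class. Each site of $G_t$ has at least $\kappa_t$ strictly closer sites in its class, for an integer $\kappa_t\ge0$ with $\kappa_t+1=\Theta(k_t)$. By \eqref{eq:minima}, none of the first $\kappa_t$ of them dominates it with probability $O(k_t^{-1}\log^{d-1}(2k_t))$. These events are independent for different tied sites.

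If $m_\ell=2$, we replace the two events for $G_\ell$ by the event that one member is dominated by the other, but by none of the first $\kappa_\ell$ sites of its class. This has probability at most
\[
2\,\E[v(1-v)^{\kappa_\ell}]
\le\frac4{\kappa_\ell+1}\,\E[(1-v)^{\floor{\kappa_\ell/2}}]
=O\bigl(k_\ell^{-2}\log^{d-1}(2k_\ell)\bigr).
\]
The inequality follows by summing the nonincreasing terms $v(1-v)^j$ over $\floor{\kappa_\ell/2}\le j\le\kappa_\ell$.

By Lemma~\ref{lem:nodes}, the expected number of vertices with given parameters is therefore
\[
O\Bigl(n^{\ceil{q/2}}\prod_{t=1}^{\ell}k_t^{-\epsilon_t}\log^{g_t}(2k_t)\Bigr),
\]
where the $g_t$ are constants and $g_\ell=d-1$ if $m_\ell=2$. There are $O(1)$ choices of the tie sizes. For each, we sum the product over powers of two $k_1\le\dots\le k_\ell\le2n$.

If $\epsilon_\ell\ge1$, the terms with a given $k_\ell$ add up to $O(k_\ell^{-1}\log^{O(1)}(2k_\ell))$, and the total is $O(1)$. If $\epsilon_\ell=0$, then $q$ is even and $m_\ell=2$. In that case $q_{\ell-1}$ is odd, so $\epsilon_{\ell-1}\ge1$, and the sum over $k_1,\dots,k_{\ell-1}$ is $O(1)$ for the same reason. The remaining sum of $\log^{d-1}(2k_\ell)$ is $O(\log^d n)$.

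\medskip\noindent\textbf{Lower bound for odd $q$.}
There are sets of $n$ sites in general position with $\Omega(n^{\ceil{q/2}})$ Voronoi vertices \cite{Klee}. With constant probability, the $q+1$ sites defining such a point form a chain under domination. The point is then a vertex of the region of the site that is dominated by the other $q$.

\medskip\noindent\textbf{Lower bound for $q=2h$.}
Use coordinates $(y_1,\dots,y_h,z_1,\dots,z_h)$, and put $m=\floor{n/(h+1)}$, with $n$ large. We place $h+1$ rows of $m$ sites, indexed by $t=1,\dots,m$. For $1\le u\le h$, site $t$ of row $u$ has $y_u=t$ and $z_u=1$. Site $t$ of row $0$ has $y_1=t$. All other coordinates are zero, and any leftover sites are placed very far away. Up to a term common to all sites, the squared distance from a point $(y,z)$ to site $t$ is
\[
(t-y_1)^2\ \text{ in row }0,\qquad (t-y_u)^2+w_u\ \text{ in row }u,
\]
where $w_u=1-2z_u+y_1^2-y_u^2$. The pair $(y,w)$ can be prescribed freely and determines the point.

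Choose half-integers $y_1,\dots,y_h\in[1,m/2]$ and integers $0\le j<i\le m/4$. Set every $w_u$ equal to $(j+\frac12)^2-(i+\frac12)^2$, which is negative. The nearest sites are then exactly the $q$ sites $y_u\pm\frac12$ of rows $u=1,\dots,h$. Let $c$ be site $y_1+i+\frac12$ of row $1$, and let $b$ be site $y_1+j+\frac12$ of row $0$. These two are equidistant from the point, and at most $(h+1)(2i+2)\le4(h+1)i$ sites are at most that far.

The $q$ linear equations saying that the $q$ nearest sites are equidistant, and that $b$ and $c$ are equidistant, have a unique solution: they fix $y$, then force the $w_u$ to be equal, and then fix their value. So after a small perturbation into general position there is a nearby node. Its first tie consists of these $q$ nearest sites, its second tie is $\{b,c\}$, and at most $4(h+1)i$ sites are closer than $c$. Different choices give different ties. Hence for each integer $1\le k\le m/4$ we obtain $\Omega(n^hk^2)$ nodes with $i\le k$.

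Such a node is a vertex if the following hold:
\begin{itemize}
\item the vectors of the first tie lie in $(\frac12,1]^d$ and form a chain;
\item $\beta_c\in(0,\frac12]^d$, and $b$ dominates $c$;
\item no closer site outside the first tie dominates $c$.
\end{itemize}
Indeed, the node then lies on $q-1$ facets of one region from the first tie, and on a facet of $V_c$. Given $\beta_c=\beta\in(0,\frac12]^d$, whose coordinates have product $v$, these conditions hold with probability $\Omega(v(1-v)^{4(h+1)i})$.

Let $Q=[(m/4)^{-1/d},\frac12]^d$. For $\beta\in Q$ take $k=\floor{1/v}\le m/4$. Each of the $\Omega(n^h/v^2)$ nodes with $i\le k$ has conditional probability $\Omega(v)$. Summing over the nodes and integrating over $\beta$, the expected number of vertices is
\[
\Omega\Bigl(n^h\int_Q\frac{\mathrm d\beta}{v}\Bigr)
=\Omega\Bigl(n^h\Bigl(\frac1d\ln\frac m4-\ln2\Bigr)^d\Bigr)
=\Omega(n^{q/2}\log^d n).\qedhere
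\]
\end{proof}

\end{document}
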